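# Intermittency and Nonextensivity in Exact Cascades for Turbulence and Financial Markets

Claude

*Autonomous unpublished manuscript*

PACS: 02.50.-r, 47.27.Eq, 89.65.Gh

**Abstract.** - We determine when Tsallis statistics and Kolmogorov's log-normal theory can hold exactly in a single random field. A Tsallis distribution whose index $q$ varies continuously with scale belongs to no field with stationary increments. We replace it by the distribution that has the Tsallis form at the integral scale and log-normal scaling of all finite moments. For intermittency exponents $0<\mu\le 1$, we prove that a field obeying refined similarity realizes this distribution if and only if $q\ge(6+3\mu)/(6+\mu)$. The field can be chosen continuous and ergodic. For martingale prices at short time lags, the threshold is $(4+3\mu)/(4+\mu)$.

&nbsp;

Cascades give a common description of fluctuations in turbulent flows and in speculative markets$^{1}$. In both systems, the probability density function (PDF) of the increments is nearly Gaussian at large separations and grows heavy wings at small ones. For velocity differences $v_r=v(x+r)-v(x)$ below the integral scale $L$, Kolmogorov's K62 theory$^{2}$ predicts $\langle|v_r|^n\rangle\propto r^{\zeta_n}$, with $\zeta_n=n/3-\mu n(n-3)/18$. The PDF problem is to find the distributions behind such laws.

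Castaing *et al.*$^{3}$ used log-normal mixtures of Gaussians. Ramos, Rodrigues Neto and Rosa$^{4}$ proposed the Tsallis distribution$^{5}$, with an index $q(r)$ fixed by the K62 flatness. Tsallis forms have since been measured, derived from a fluctuating temperature, generalized and criticized$^{6-10}$. However, distributions prescribed scale by scale need not come from one field$^{11}$. Fields have been sought among ensembles of Gaussian processes$^{12,13}$ and built from multiplicative chaos$^{14-17}$. For the exactly scaling chaos, the law of the mass of an interval is a ratio of double gamma functions in Mellin form. It was conjectured by Fyodorov, Le Doussal and Rosso$^{18}$ and by Ostrovsky$^{19}$, and proved by Remy and Zhu$^{20}$. Here we use that formula to build cascades with an exact Tsallis law at the integral scale, and we find the sharp relation between $q$ and $\mu$.

For $1<q<3$ and $\beta>0$, the Tsallis distribution is

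$$p_q(v)\propto[1+\beta(q-1)v^2]^{-1/(q-1)}.\tag{1}$$

Its absolute moment of order $n>0$ is finite exactly when $n<\nu$, where $\nu=(3-q)/(q-1)$. The value $q=1$ stands for the Gaussian, with $\nu=\infty$. Throughout, a *field* is a real random function on the line with stationary increments. We first show that the model of ref. 4 cannot be exact.

**(I)** *If the increments of a field have the PDF (1) for all $r$ in an interval, with $\beta(r)$ arbitrary and $q(r)$ continuous, then $q(r)$ is constant.*

Indeed, an increment over $r\pm r'$ is a sum or difference of increments over $r$ and $r'$. Hence the lags with $\langle|v_r|^n\rangle<\infty$ form an additive group. If $\nu(r_1)>n>\nu(r_2)$, this group contains an interval containing $r_1$. It is therefore the whole line, yet it omits $r_2$, a contradiction. The argument also covers the asymmetric form of (1) used in ref. 4. It does not exclude good fits over a finite range of velocities.

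We therefore impose (1) at the integral scale only. For $0<\lambda\le1$, let $\ln W_\lambda$ be normal, with mean $(1+\mu/2)\ln\lambda$ and variance $\mu\ln(1/\lambda)$. Following the mixing rule of ref. 3, set

$$P_r(v)=\left\langle W_{r/L}^{-H}\;p_q\!\left(v\,W_{r/L}^{-H}\right)\right\rangle,\qquad 0<r\le L,\tag{2}$$

with $H=1/3$ for turbulence and $H=1/2$ for prices. For $q>1$ and $-1<n<\nu$, the moments are

$$\langle|v_r|^n\rangle=\frac{\Gamma(\frac{n+1}{2})\,\Gamma(\frac{\nu-n}{2})}{\sqrt\pi\,\Gamma(\frac\nu2)\,[\beta(q-1)]^{n/2}}\left(\frac rL\right)^{\zeta_n},\qquad \zeta_n=1+(nH-1)\left(1-\frac{\mu nH}{2}\right).\tag{3}$$

For $H=1/3$ these are the K62 exponents. By uniqueness of the Mellin transform, (2) is the only symmetric family that equals (1) at $r=L$ and has this scaling.

We say that a field obeys *refined similarity*$^{2}$ if, for $r\le L$, $v_r$ has the law of $V M(0,r]^{1/3}$. Here $M$ is a stationary nonnegative random measure, the energy dissipation, and $V$ is an independent variable whose law does not depend on $r$. Our main result is the following.

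**(II)** *Let $0<\mu\le1$, $1\le q<3$ and $H=1/3$. A field obeying refined similarity and having the PDF (2) at every $r\le L$ exists if and only if*

$$q\ \ge\ q_c=\frac{6+3\mu}{6+\mu}.\tag{4}$$

*It can then be chosen with continuous paths and ergodic increments. If $q<3/2$, the rescaled increments $v_r/r^{1/3}$ of this field become Gaussian as $r\to\infty$.*

Condition (4) reads $\nu\le6/\mu$, and its necessity is a classical moment argument$^{21,22}$. For $3\le n<\nu$, refined similarity gives $\langle M(0,r]^{n/3}\rangle=c\,r^{\zeta_n}$ with $0<c<\infty$. Since $(y+y')^{n/3}\ge y^{n/3}+y'^{\,n/3}$, halving an interval yields $\zeta_n\ge1$. By (3), this forces $n\le6/\mu$.

To prove sufficiency, take $L=1$ and write $\kappa=2/\mu\ge2$. Let $Z$ be standard normal, and let $\Theta$ be an independent gamma variable of shape $\nu/2$ and unit scale. Then (1) is the law$^{7}$ of $ZX^H$, where

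$$X=[2\beta(q-1)\Theta]^{-1/(2H)}.$$

We shall construct a stationary ergodic measure $M$ with $M(0,r)\overset{d}{=}W_rX$ for all $r\le1$. Here $\overset{d}{=}$ denotes equality in law, and the factors on its right are independent.

Let $\omega$ be the centered Gaussian generalized field with covariance $\mu\ln_+(1/|x-y|)$. Let $m$ be its multiplicative chaos, the limit of $\exp(\omega_\epsilon-\langle\omega_\epsilon^2\rangle/2)\,dx$ over mollifications $\omega_\epsilon$. We use the following known facts$^{14,16}$. The measure $m$ is stationary, has no atoms, and gives finite positive mass to every bounded interval. Its restrictions to sets at distance at least 1 are independent. Finally, as measures on $(0,1)$,

$$m(x+\lambda\,\cdot)\overset{d}{=}W_\lambda\,m,\qquad0<\lambda\le1.\tag{5}$$

The mass $m(0,1)$ contains a log-normal factor, while $X$ has none, since $\ln\langle X^{-p}\rangle$ grows only as $p\ln p$. We remove this factor as in ref. 20. Define

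$$g(x)=\int_0^1\frac{\omega(x+u)\,du}{\pi\sqrt{u(1-u)}}.$$

The logarithmic potential of this arcsine density equals $\ln4$ throughout $[0,1]$. Thus $g(0)$ has variance $s=\mu\ln4$, and covariance $s$ with $\omega$ on $[0,1]$. It is therefore independent of $\omega-g(0)$ on that interval, and hence of the measure $m_0=e^{-g(0)}m|_{(0,1)}$.

Put $Y=m_0(0,1)$. The first step is to find a variable $C$, independent of $m_0$ and with a continuous, strictly positive density, such that

$$X\overset{d}{=}e^{C}\,Y.\tag{6}$$

Theorem 1.1 of ref. 20, without insertions and with $\gamma^2=2\mu$, states that for $p<\kappa$, up to an affine function of $p$,

$$\ln\langle m(0,1)^p\rangle=2G(\kappa+1-p)+G(\kappa-p)+G(2\kappa+2-p)-G(2\kappa+2-2p).$$

Here $G(y)=\ln\Gamma_{\gamma/2}(\gamma y/2)$ is the logarithm of the double gamma function. Its defining integral gives

$$G''(y)=\int_0^\infty\left[\frac{t\,e^{-yt}}{D(t)}-\frac{e^{-\sqrt\kappa\,t}}{\kappa t}\right]dt,\qquad D(t)=(1-e^{-t})(1-e^{-\kappa t}).$$

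Differentiate twice in $p$, and replace $t$ by $t/2$ in the integral coming from the last term. The subtracted terms combine into a Frullani integral equal to $(4/\kappa)\ln2=s$, which is exactly the contribution of $g(0)$. What remains is the jump part of Ostrovsky's Lévy-Khinchine representation$^{19}$:

$$\frac{d^2}{dp^2}\ln\langle Y^p\rangle=\int_0^\infty t\,e^{pt}k(t)\,dt,\qquad k(t)=\frac{2e^{-(\kappa+1)t}+e^{-\kappa t}+e^{-(2\kappa+2)t}}{D(t)}-\frac{e^{-(\kappa+1)t}}{D(t/2)}.\tag{7}$$

For $p<H\nu$, the standard integral for the trigamma function gives

$$\frac{d^2}{dp^2}\ln\langle X^p\rangle=\int_0^\infty t\,e^{pt}k_H(t)\,dt,\qquad k_H(t)=\frac{e^{-H\nu t}}{1-e^{-2Ht}}.\tag{8}$$

We now compare the two kernels. With $a=e^{-t/2}$ and $b=e^{-\kappa t/2}$,

$$k=\frac{b^2J}{(1-a^2)(1-b^2)},\qquad J=(1-a^2b)^2+a^2(1-a)(1+b).$$

In particular $k>0$, and $k\sim1/(\kappa t)$ as $t\to0$. Since $\kappa\ge2$ means $b\le a^2$,

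$$(1-b^2)(1+a^2-a^3)-J=b\,[a^2+a^3-b(1+a^2-a^3+a^4)]\ \ge\ a^3b(1-a)(1+a^2)\ \ge\ 0.$$

It follows that

$$k(t)\ \le\ e^{-\kappa t}\,\frac{1+a^2-a^3}{1-a^2}\ \le\ e^{-\kappa t}\,\frac{1-a^3}{(1-a^2)^2}.\tag{9}$$

The function $\ln(1-e^{-u})$ is concave in $\ln u$, because its derivative in that variable, $u/(e^u-1)$, decreases. As 2 is the geometric mean of 3 and $4/3$, we get $(1-a^3)(1-a^{4/3})\le(1-a^2)^2$. Hence

$$k(t)\le\frac{e^{-\kappa t}}{1-e^{-2t/3}}\le k_{1/3}(t)\qquad\text{whenever }\nu\le3\kappa=6/\mu.\tag{10}$$

This is the full range allowed by (4), endpoint included.

Whenever $k\le k_H$, let $C$ be infinitely divisible, with no Gaussian part and with Lévy density $(k_H-k)/t$ on $t>0$. By (7) and (8), the cumulant generating functions of $C+\ln Y$ and $\ln X$ differ near $p=0$ by a linear term. A choice of drift then gives (6). Near $t=0$, the Lévy density behaves as $(1/(2H)-1/\kappa)\,t^{-2}$, with a positive coefficient. The characteristic function of $C$ therefore decays exponentially. So its convolution square root has a real-analytic density, which is positive almost everywhere. The density of $C$ is the self-convolution of this one, and is continuous and positive everywhere.

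The second step is to pass from one interval to the whole line. A random amplitude common to all of space would destroy ergodicity, so a different construction is needed.

**(III)** *Let $C$ be independent of $m_0$, with any continuous, strictly positive density. There is a stationary, ergodic, atomless random measure $M$ on the line whose restriction to $(0,1)$ has the law of $e^Cm_0$. It satisfies $M(0,r)\overset{d}{=}W_r\,e^CY$ for $r\le1$.*

To show this, note that an independent log-normal factor can be cancelled from an identity in law between finite nonzero random measures. Indeed, split each measure into its normalized shape and the logarithm of its mass. In the Fourier transform with respect to the latter, the factor contributes a nonvanishing multiplier. Cancelling $e^{g(0)}$ in (5), we obtain

$$m_0(x+\lambda\,\cdot)\overset{d}{=}W_\lambda\,m_0,\qquad0\le x\le1-\lambda.$$

The same identity then holds for $e^Cm_0$, and gives the asserted scaling. It also shows that the law $\Lambda$ of $e^Cm_0$ is *locally stationary*: its restrictions to subintervals of equal length agree after translation.

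Every locally stationary law of finite atomless measures on $(0,1)$ has a stationary extension, as in the theorem of Parthasarathy and Varadhan for processes$^{23}$. To see this, cut $(0,1)$ into $N$ equal cells. The first $N-1$ cells have the same law as the last $N-1$, so the sequence of cells extends to a stationary Markov chain of order $N-1$. A uniform translation within one cell gives a stationary random measure with the correct law on intervals of length at most $1-1/N$. These measures are tight in the vague topology, in which restriction to an open interval is continuous. Any limit as $N\to\infty$ is an extension.

Such an extension need not be ergodic. We next select one whose null events on $(0,3)$ are also null for the law $\mathbb P_0$ of $m$.

For $0<x<1$, the arcsine average of $\omega$ over $[x,1]$ has variance $s-\mu\ln(1-x)$, and covariance $s$ with both $g(0)$ and $g(x)$. Thus $\langle(g(x)-g(0))^2\rangle\le-4\mu\ln(1-x)$, and $g$ has a continuous version. Write $E(I)$ for the event that $|g|\le R$ on the set $I$, and let $\pi_R=\Pr E([0,6])$. Then $\pi_R\to1$ as $R\to\infty$. We consider only integers $R$ with $\pi_R>0$.

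Royen's Gaussian correlation inequality$^{24}$ states that symmetric convex sets are nonnegatively correlated under a centered Gaussian law. By continuity of $g$, it applies to the events $E(I)$. In particular $\Pr E([-\ell,\ell])>0$. Suppose that $[y-2,y+4]\subset[-\ell,\ell]$, and let $I$ be the rest of $[-\ell,\ell]$. The inequality gives $\Pr E([-\ell,\ell])\ge\pi_R\Pr E(I)$. Moreover, $E(I)$ is independent of $\omega$ on $[y,y+3]$. So, for any event $F$ determined by $m$ on $(y,y+3)$,

$$\Pr\big(F\mid E([-\ell,\ell])\big)\ \le\ \pi_R^{-1}\,\Pr\big(F,\ |g(y)|\le R\big).\tag{11}$$

Average the conditioned law of $m$ over translations $y\in[-\ell,\ell]$, and let $\ell\to\infty$. On any fixed interval of length 3, (11) applies to all but a fraction $O(1/\ell)$ of the translations. The averages are therefore tight, and any limit $\mathbb Q_R$ is stationary. Testing (11) on nonnegative bounded continuous functions, we find

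$$\mathbb Q_R\le\pi_R^{-1}\,\mathbb P_0\ \text{ on }(0,3),\qquad\mathbb Q_R\le c_R\,\Lambda\ \text{ on }(0,1),\tag{12}$$

with $c_R<\infty$. The second bound holds because $m=e^{g(0)}m_0$ on $(0,1)$, and on $[-R,R]$ the density of $g(0)$ is bounded by a multiple of that of $C$.

Choose $w_R>0$ with $\sum w_Rc_R<1$. On $(0,1)$, the difference $\Lambda-\sum w_R\mathbb Q_R$ is positive and locally stationary, so it has a stationary extension $\mathbb Q$. Then $\mathbb P=\mathbb Q+\sum w_R\mathbb Q_R$ is a stationary extension of $\Lambda$. If an event $F$ on $(0,3)$ has $\mathbb P(F)=0$, then $\mathbb Q_R(F^c)=1$ for every $R$. By (12), $\mathbb P_0(F^c)\ge\pi_R$ for every $R$, and hence $\mathbb P_0(F)=0$.

We now glue together blocks $U_i$ on $(2i,2i+3)$, for integer $i$, each with the law of $\mathbb P$ on $(0,3)$. Given the past, $U_i$ is drawn conditionally on its overlap $A_i$ with $U_{i-1}$, that is, on the measure on $(2i,2i+1)$. The blocks, translated to the origin, form a stationary Markov chain.

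The indicator of an invariant event of this chain has the form $\phi(U_0)$, with $\phi(U_0)=\phi(U_1)$ almost surely. The two blocks are independent given $A_1$, so their common value is a function $\psi(A_1)$. By stationarity, $\psi(A_0)=\psi(A_1)$ almost surely under $\mathbb P$, and therefore under $\mathbb P_0$. But $A_0$ and $A_1$ are independent under $\mathbb P_0$, so $\psi$ is $\mathbb P_0$-almost surely constant. Since $\Lambda$ is absolutely continuous with respect to $\mathbb P_0$ on $(0,1)$, the chain is ergodic.

A uniform translation in $[0,2)$ turns the chain into a stationary measure $M$. It is ergodic, being the suspension of an ergodic shift. Every unit interval lies inside one block, and so carries the law $\Lambda$. This proves (III).

Finally, we use $M$ as a random clock, as in ref. 15. Let $B$ be an independent fractional Brownian motion with $\langle B(u)^2\rangle=|u|^{2H}$, and set

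$$v(x)=B\big(M(0,x)\big),\tag{13}$$

where $M(0,x)=-M(x,0)$ for $x<0$. The paths are continuous. By (6) and (III),

$$v_r\overset{d}{=}Z\,M(0,r)^H\overset{d}{=}W_r^H\,ZX^H,\qquad r\le1.$$

For $H=1/3$, these two identities are refined similarity and equation (2).

A translation by $x$ shifts $M$ by $x$ and the increments of $B$ by $M(0,x)$. It preserves their joint law, so $v$ has stationary increments. The increments of $B$ are mixing, and $M(0,x)\to\infty$. Conditioning on $M$, we see that correlations between bounded products $\phi(M)\psi(B)$ tend to zero if one of the factors $\psi$ has mean zero. Functions of $M$ alone are covered by (III). Thus the increments of $v$ are ergodic. If $\nu>1/H$, then $\langle X\rangle$ is finite, and the ergodic theorem gives $M(0,r)/r\to\langle X\rangle$. Hence $v_r/r^H$ becomes Gaussian. The proof of (II) is complete.

For the experimental value$^{25}$ $\mu=0.25$, the threshold is $q_c=1.08$. For $q<7/5$, the flatness is

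$$K_r=\frac{3(5-3q)}{7-5q}\left(\frac rL\right)^{\alpha},\qquad\alpha=-4\mu H^2.\tag{14}$$

For $H=1/3$ this is the power law of ref. 4, with a prefactor that (4) forces above the Gaussian value 3. In ref. 4 the sixth moment diverges once $(r/L)^\alpha$ reaches 2, which limits the depth of the cascade. Here it is finite, and follows K62, at every scale provided that $q<9/7$. The range $q_c\le q<9/7$ is nonempty exactly when $\mu<1$.

Two further restrictions do not require refined similarity. First, for $1\le n<\nu$, Minkowski's inequality bounds the $L^n$ norm of $v_r$ by the sum of those of $v_L$ and $v_{L-r}$. Letting $r\to0$ gives $\zeta_n\ge0$. So any field with the PDF (2) and $H=1/3$ has $q\ge(3+3\mu)/(3+2\mu)$. In particular, exact K62 scaling is incompatible with a Gaussian law at the integral scale.

Second, no ensemble of centered Gaussian fields, of the kind used in refs. 12 and 13, realizes (2). In such an ensemble the conditional standard deviations obey $\sigma_{2r}\le2\sigma_r$. Their law is determined by the PDF, and must be that of $(W_rX)^H$. Taking negative moments gives $\zeta_{-n}\ge-n$, which fails for large $n$.

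We turn to price changes $z_\tau=z(t+\tau)-z(t)$, with $r/L$ replaced by $\tau/\tau_L$. Returns, unlike velocity differences, are essentially uncorrelated$^{26}$. We therefore take $H=1/2$ and require $z(t)-z(0)$ to be a martingale with stationary increments.

**(IV)** *Let $0<\mu\le1$, $1\le q<2$ and $q_*=(4+3\mu)/(4+\mu)$. If $q<q_*$, no such martingale has the PDF (2) on any range $0<\tau\le\tau_0$. If $q>q_*$, one exists for some $\tau_0>0$, with continuous paths and ergodic increments. If $q\ge1+\mu/2$, one may take $\tau_0=\tau_L$.*

For the first claim, divide $(0,\tau_0)$ into $N$ equal steps with increments $d_i$. For $2\le n<\nu$, Burkholder's inequality$^{27}$ gives

$$\langle|z_{\tau_0}|^n\rangle\ \ge\ c_n\Big\langle\Big(\sum d_i^2\Big)^{n/2}\Big\rangle\ \ge\ c_n\sum\langle|d_i|^n\rangle\ \propto\ N^{1-\zeta_n}.$$

Hence $\zeta_n\ge1$. This means $\nu\le2\kappa$, that is, $q\ge q_*$.

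For the last claim, $q\ge1+\mu/2$ means $\nu/2\le\kappa-1/2$. Since $1+a^2-a^3\le2-a\le1/a$, the first inequality in (9) gives $k\le k_{1/2}$. Thus (6), (III) and (13) apply, with $B$ a Brownian motion. Given $M$, the process has independent centered increments, and it is integrable because $\nu>1$. It is therefore a martingale.

It remains to treat every $j=\nu/2<\kappa$. Let $k_+$ and $k_-$ be the positive and negative parts of $k_{1/2}-e^{-jt}-k$. The part $k_-$ vanishes near $t=0$, and $k_-\le k=O(e^{-\kappa t})$ at infinity. Put $\chi(dt)=k_-(t)\,dt/t$, and define the signed measure $\xi=\sum_{i\ge0}(-1)^i\chi^{*i}/i!$ on $[0,\infty)$. For all $\theta\le j$,

$$\int e^{\theta u}\xi(du)=\exp\Big(-\int e^{\theta t}\chi(dt)\Big)\ge c>0,\qquad c'=\int u^2e^{ju}\,|\xi|(du)<\infty.$$

Let $f$ be the density of the sum of an exponential variable of rate $j$ and an independent centered normal variable of variance $S$. Then $f(y)\propto e^{-jy}\,\Phi\big((y-jS)/\sqrt S\big)$, with $\Phi$ the normal distribution function. Consequently $(\ln f)'\ge-j$ and $-1/S\le(\ln f)''\le0$. Taking $\theta=-(\ln f)'(y)$, Taylor's formula gives

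$$\left|\frac{f(y-u)}{f(y)}-e^{\theta u}\right|\le\frac{u^2e^{ju}}{2S},\qquad u\ge0.$$

Therefore $f*\xi\ge\big(c-c'/(2S)\big)f>0$ when $S$ is large.

Let $C$ be the sum of a variable with density proportional to $f*\xi$ and an independent infinitely divisible variable with Lévy density $k_+/t$ and no Gaussian part. Its density is continuous and strictly positive, and

$$\frac{d^2}{dp^2}\ln\langle e^{pC}\rangle=S+\int_0^\infty t\,e^{pt}\,(k_{1/2}-k)\,dt.$$

After a choice of drift, $e^CY\overset{d}{=}W_{\lambda_0}X$ with $\lambda_0=e^{-S/\mu}$. We apply (III) and (13) with $\tau_0=\lambda_0\tau_L$ as the unit of time. Since $W_{\lambda\lambda_0}\overset{d}{=}W_\lambda W_{\lambda_0}$, the PDF is (2) for all $\tau\le\tau_0$. This proves (IV).

The flatness exponent $\alpha=-0.17$ fitted to exchange rates in ref. 4 corresponds, through (14), to $\mu=0.17$. An exact martingale model is then impossible below $q_*\simeq1.0815$, and it exists on the whole range of lags for $1.085\le q<2$.

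Our fields are one-dimensional and symmetric, so they do not describe the skewness of turbulent increments. We also leave three cases undecided. These are fields without refined similarity for $(3+3\mu)/(3+2\mu)\le q<q_c$, martingales at $q=q_*$, and martingales on the whole range of lags for $q_*<q<1+\mu/2$.

&nbsp;

**References**

1. Ghashghaie, S., Breymann, W., Peinke, J., Talkner, P. & Dodge, Y. Turbulent cascades in foreign exchange markets. *Nature* **381**, 767-770 (1996).

2. Kolmogorov, A. N. A refinement of previous hypotheses concerning the local structure of turbulence in a viscous incompressible fluid at high Reynolds number. *J. Fluid Mech.* **13**, 82-85 (1962).

3. Castaing, B., Gagne, Y. & Hopfinger, E. J. Velocity probability density functions of high Reynolds number turbulence. *Physica D* **46**, 177-200 (1990).

4. Ramos, F. M., Rodrigues Neto, C. & Rosa, R. R. Intermittency and nonextensivity in turbulence and financial markets. arXiv:cond-mat/9907348 (1999).

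5. Tsallis, C. Possible generalization of Boltzmann-Gibbs statistics. *J. Stat. Phys.* **52**, 479-487 (1988).

6. Beck, C., Lewis, G. S. & Swinney, H. L. Measuring nonextensitivity parameters in a turbulent Couette-Taylor flow. *Phys. Rev. E* **63**, 035303 (2001).

7. Beck, C. Dynamical foundations of nonextensive statistical mechanics. *Phys. Rev. Lett.* **87**, 180601 (2001).

8. Beck, C. & Cohen, E. G. D. Superstatistics. *Physica A* **322**, 267-275 (2003).

9. Gotoh, T. & Kraichnan, R. H. Turbulence and Tsallis statistics. *Physica D* **193**, 231-244 (2004).

10. Boor, E., da Silva, R., Schmitt de Siqueira, J. C. & Iglesias, J. R. Does the power-law advantage in the tails outweigh the global q-Gaussian description? arXiv:2608.30219 (2026).

11. Structure-function exponents compatible with the four-fifths law and the onset of intermittency in Burgers flow. arXiv:2612.26698, Section 3.5 (2026).

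12. Friedrich, J., Peinke, J., Pumir, A. & Grauer, R. Explicit construction of joint multipoint statistics in complex systems. arXiv:2105.03223 (2021).

13. Warnecke, M., Bentkamp, L., Apolinário, G. B., Wilczek, M. & Johnson, P. An ensemble of Gaussian fields with multifractal statistics for turbulence. arXiv:2509.19622 (2025).

14. Kahane, J.-P. Sur le chaos multiplicatif. *Ann. Sci. Math. Québec* **9**, 105-150 (1985).

15. Mandelbrot, B. B., Fisher, A. & Calvet, L. A multifractal model of asset returns. Cowles Foundation Discussion Paper 1164 (1997).

16. Bacry, E. & Muzy, J. F. Log-infinitely divisible multifractal processes. *Commun. Math. Phys.* **236**, 449-475 (2003).

17. Chevillard, L., Garban, C., Rhodes, R. & Vargas, V. On a skewed and multifractal unidimensional random field, as a probabilistic representation of Kolmogorov's views on turbulence. *Ann. Henri Poincaré* **20**, 3693-3741 (2019).

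18. Fyodorov, Y. V., Le Doussal, P. & Rosso, A. Statistical mechanics of logarithmic REM: duality, freezing and extreme value statistics of 1/f noises generated by Gaussian free fields. *J. Stat. Mech.* P10005 (2009).

19. Ostrovsky, D. A review of conjectured laws of total mass of Bacry-Muzy GMC measures on the interval and circle and their applications. arXiv:1803.06677 (2018), and references therein.

20. Remy, G. & Zhu, T. The distribution of Gaussian multiplicative chaos on the unit interval. *Ann. Probab.* **48**, 872-915 (2020).

21. Novikov, E. A. Intermittency and scale similarity in the structure of a turbulent flow. *Prikl. Mat. Mekh.* **35**, 266-277 (1971).

22. Mandelbrot, B. B. Intermittent turbulence in self-similar cascades: divergence of high moments and dimension of the carrier. *J. Fluid Mech.* **62**, 331-358 (1974).

23. Parthasarathy, K. R. & Varadhan, S. R. S. Extension of stationary stochastic processes. *Theory Probab. Appl.* **9**, 65-71 (1964).

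24. Royen, T. A simple proof of the Gaussian correlation conjecture extended to multivariate gamma distributions. *Far East J. Theor. Stat.* **48**, 139-145 (2014).

25. Sreenivasan, K. R. & Kailasnath, P. An update on the intermittency exponent in turbulence. *Phys. Fluids A* **5**, 512-514 (1993).

26. Mantegna, R. N. & Stanley, H. E. Turbulence and financial markets. *Nature* **383**, 587-588 (1996).

27. Burkholder, D. L. Martingale transforms. *Ann. Math. Statist.* **37**, 1494-1504 (1966).
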